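# A short proof of Xia's theorem on the inverse anisotropic mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia proved that the inverse anisotropic mean curvature flow of a star-shaped, strictly $F$-mean convex hypersurface exists for all time and, after rescaling, converges exponentially to a Wulff shape. We give a short proof in Cartesian coordinates. The logarithm of the gauge function solves a translation-invariant equation, so all its first derivatives solve one linear equation. Apart from short-time existence, only linear parabolic theory is used.

## 1. Introduction

Let $N=n+1\ge2$ and $\mathbb R^N_*=\mathbb R^N\setminus\{0\}$. Let $\mathcal W\subset\mathbb R^N$ be a smooth closed convex hypersurface with positive principal curvatures, enclosing the origin. Its support function $F(p)=\max_{y\in\mathcal W}p\cdot y$ need not be even. It has the following standard properties [S, §2.5]:

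- $F$ is smooth, positive and $1$-homogeneous on $\mathbb R^N_*$.
- $D^2F(p)$ is positive semidefinite, with kernel $\mathbb Rp$.
- $DF(\nu)$ is the point of $\mathcal W$ with outer unit normal $\nu$.

For a closed hypersurface $\Sigma$ with outer unit normal $\nu$, put
$$\nu_F=DF(\nu),\qquad H_F=\operatorname{tr}d\nu_F,\qquad |\Sigma|_F=\int_\Sigma F(\nu)\,d\mu .$$
As in [X], *star-shaped* means that $\Sigma=\{\rho(\theta)\theta:\theta\in\mathbb S^n\}$ for a smooth radial function $\rho>0$. Let $\rho_{\mathcal W}$ be the radial function of $\mathcal W$.

**Theorem.** *Let $X_0:M^n\to\mathbb R^{n+1}$ be a smooth embedding whose image $M_0$ is star-shaped and has $H_F>0$. Then*
$$\partial_tX=\frac{\nu_F}{H_F},\qquad X(\cdot,0)=X_0,\tag{1}$$
*has a unique smooth solution on $M\times[0,\infty)$. Each $M_t=X(M,t)$ has $H_F>0$ and is star-shaped, with radial function $\rho_t$. Put*
$$\alpha=\big(|M_0|_F/|\mathcal W|_F\big)^{1/n}.$$
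*There are $\delta>0$ and a smooth embedding $X_\infty$ with image $\alpha\mathcal W$ such that, for every $k$,*
$$\|e^{-t/n}\rho_t-\alpha\rho_{\mathcal W}\|_{C^k(\mathbb S^n)}+\|e^{-t/n}X(\cdot,t)-X_\infty\|_{C^k(M)}\le C_ke^{-\delta t}.$$

For $n\ge2$ this is [X, Theorem 1.1], with the constant corrected. There $\alpha$ is printed as $|M_0|_F$. The example $M_0=r\mathcal W$, for which $\alpha=r$, shows that the normalization above is needed. It agrees with the asymptotics of weak solutions in [GWZ1].

### Previous work

The isotropic case is due to Gerhardt [G1] and Urbas [U], the case of curves to Andrews [A1], and the general case to Xia [X].

Weak solutions were constructed by Della Pietra, Gavitone and Xia [DGX]. Gao, Wei and Zhou determined their asymptotics [GWZ1] and proved their eventual smoothness [GWZ2]. The latter paper also constructs smooth flows from $C^1$ star-shaped data, using the tensor formalism and evolution equations of [X]. I know of no proof of the Theorem other than Xia's, so I compare with that one.

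### What is new

The contribution is the proof. It removes the anisotropic Riemannian geometry, shortens the regularity argument, and replaces the convergence argument by one application of the Harnack inequality.

| Step | Xia's proof | This proof |
|---|---|---|
| Setup | Andrews' metric [A2], anisotropic Gauss–Weingarten and Codazzi formulas, six evolution equations | One scalar equation in Cartesian coordinates, and the chain rule |
| Regularity | Elliptic Hölder gradient estimate, parabolic De Giorgi classes for a weighted measure, Schauder theory, theory of concave fully nonlinear equations | One oscillation lemma, proved below, then Schauder theory |
| Convergence | Monotonicity of $\int H_F$, asymptotic umbilicity, eventual convexity, Gauss map parametrization, two Poincaré arguments | Harnack inequality for the equation that gives the $C^0$ bound |

Several ideas are borrowed. Level-set equations for curvature flows go back to [CGG, ES]. The three bounds in Lemma 2 are equivalent to [X, Propositions 4.2–4.4]; only their derivation differs. The auxiliary functions in Lemma 3 are those of Ladyzhenskaya and Ural'tseva (see [GT, Chapter 13]). No result about curvature flows is assumed.

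### Standard tools

Subscripts $i,j,k,l,t$ on functions denote partial derivatives, and repeated indices are summed. Homogeneity and $D$ never involve $t$. For a given point $(x_0,t_0)$, write
$$Q_r=B_r(x_0)\times(t_0-r^2,t_0],\qquad Q_r^-=B_r(x_0)\times(t_0-5r^2,t_0-4r^2].$$
In (B)–(D), $z$ is smooth, $\Lambda^{-1}I\le(a^{ij})\le\Lambda I$, and $|b|\le\Lambda$.

**(A) Short-time existence** [G2, §2.5]. Let $u_0\in C^\infty(\mathbb S^n)$. Suppose $\Phi(\theta,\nabla u,\nabla^2u)$ is smooth near the $2$-jet of $u_0$ and has positive definite derivative in $\nabla^2u$ there. Then $u_t=\Phi$, $u(\cdot,0)=u_0$, has a smooth solution for a short time.

**(B) Growth lemma** [KS; L, Chapter VII]. Suppose $z_t-a^{ij}z_{ij}\le\Lambda|Dz|$ in $Q_{4r}$, with $r\le1$, and let $s\ge0$. If $z\le\sup_{Q_{4r}}z-s$ on at least half of $Q_r^-$ in measure, then
$$\sup_{Q_r}z\le\sup_{Q_{4r}}z-\eta s,\qquad \eta=\eta(N,\Lambda)>0.$$
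This follows from the weak Harnack inequality for $\sup z-z$.

**(C) Harnack inequality** [KS; L, Chapter VII]. If $z\ge0$ solves $z_t=a^{ij}z_{ij}+b^kz_k$ in $\{\frac12<|x|<2\}\times(s,s+2]$, then
$$\max_{\mathbb S^n}z(\cdot,s+1)\le C(N,\Lambda)\min_{\mathbb S^n}z(\cdot,s+2).$$

**(D) Schauder estimate** [LSU, Chapter IV]. For noninteger $\ell>0$, let $\mathcal C^\ell=C^{\ell,\ell/2}$ be the parabolic Hölder space. If $z_t-a^{ij}z_{ij}-b^kz_k=g$ in $Q_{2r}$, then
$$\|z\|_{\mathcal C^{\ell+2}(Q_r)}\le C\big(\|z\|_{L^\infty(Q_{2r})}+\|g\|_{\mathcal C^\ell(Q_{2r})}\big).$$
Here $C$ depends only on $N,\ell,r,\Lambda$ and the $\mathcal C^\ell$ norms of $a$ and $b$.

## 2. The equation for the gauge function

Describe a family of star-shaped hypersurfaces $M_t$ by
$$v(x,t)=\log|x|-\log\rho_t(x/|x|),\qquad x\in\mathbb R^N_*.$$
Then $M_t=\{v(\cdot,t)=0\}$, and for $\lambda>0$
$$v(\lambda x,t)=v(x,t)+\log\lambda,\qquad x^iv_i=1,\qquad x^ix^jv_{ij}=-1.\tag{2}$$
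Put
$$A(p)=\frac{D^2F(p)}{F(p)},\qquad P=A^{ij}(Dv)\,v_{ij}.$$
The matrix $A(p)$ is positive semidefinite, has kernel $\mathbb Rp$, and is $(-2)$-homogeneous in $p$. The functions $P$ and $v_t$ are $0$-homogeneous in $x$.

The field $DF(Dv)$ equals $\nu_F$ on $M_t$. Its differential $D^2F(Dv)D^2v$ takes values in $(Dv)^\perp=TM_t$, so its full trace equals its trace on $TM_t$. Hence $H_F=F(Dv)P$ on $M_t$.

The normal velocity of $M_t$ is $-v_t/|Dv|$, while (1) prescribes $F(\nu)/H_F=1/(|Dv|P)$. By homogeneity, a star-shaped solution of (1) with $H_F>0$ therefore satisfies
$$\boxed{\,v_t=-\frac1P=-\frac1{A^{ij}(Dv)\,v_{ij}}\,}\qquad\text{on all of }\mathbb R^N_*.\tag{3}$$
A *solution of* (3) will always mean a smooth solution satisfying (2) and $P>0$.

Conversely, given a solution of (3), define
$$V=-v_t\,\frac{DF(Dv)}{F(Dv)}.\tag{4}$$
This field equals $\nu_F/H_F$ on $M_t$. It is $1$-homogeneous, so its flow exists as long as $v$ does. The flow preserves $v$, because $v_t+V\cdot Dv=0$. Thus the ordinary differential equation $\partial_tX=V(X,t)$, $X(\cdot,0)=X_0$, gives a solution of (1) by embeddings onto $M_t$.

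We record one piece of linear algebra:
$$x\cdot p=1\quad\Longrightarrow\quad A(p)+x\otimes x\ \text{ is positive definite}.\tag{5}$$
Indeed, a null vector would be parallel to $p$ and orthogonal to $x$.

Regard (3) as an equation for $u=v|_{\mathbb S^n}$. The derivative of its right side in $\nabla^2u$ is the quadratic form $P^{-2}A(Dv)$ on $x^\perp$, which is positive definite by (5). So (A) gives a solution for a short time.

On $\mathcal W$ we have $\nu_F=x$, and hence $H_F=n$. So $e^{t/n}\mathcal W$ moves by (1). The corresponding *Wulff solution* of (3) is
$$v^*=\log|x|-\log\rho_{\mathcal W}(x/|x|)-t/n,\qquad P^*=n,\qquad V^*=x/n.$$

## 3. First-order bounds

We use the maximum principle in the following form.

> If $w$ is smooth and $0$-homogeneous, and $w_t\le a^{ij}w_{ij}+b^kw_k$ with $(a^{ij})\ge0$, then $\max w(\cdot,t)$ is nonincreasing.

To see this, note that for $\varepsilon>0$ the function $w-\varepsilon t$ attains its maximum on $\mathbb R^N_*\times[t_1,t_2]$, by homogeneity. The differential inequality prevents it from doing so at a time $t>t_1$.

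**Lemma 1.** *If $v$ and $\bar v$ solve (3) and $f=v-\bar v$, then $\max f(\cdot,t)$ is nonincreasing and $\min f(\cdot,t)$ is nondecreasing.*

*Proof.* The function $f$ is $0$-homogeneous, and
$$f_t=\frac{P-\bar P}{P\bar P}=\frac{A^{ij}(Dv)f_{ij}+c^kf_k}{P\bar P},\qquad c^k=\bar v_{ij}\int_0^1A^{ij}_{p_k}(D\bar v+sDf)\,ds.\tag{6}$$
The segment of integration lies in the hyperplane $\{p:x\cdot p=1\}$, so it avoids $p=0$. Apply the maximum principle to $\pm f$. ∎

In particular, solutions of (3) are unique. From now on, $v$ is the solution starting from $M_0$, on its maximal interval $[0,T)$, and
$$f=v-v^*,\qquad\text{so that}\qquad e^{-t/n}\rho_t=e^{-f}\rho_{\mathcal W}.\tag{7}$$

**Lemma 2.** *There is a constant $C$ such that, on $\mathbb R^N_*\times[0,T)$,*
$$|f|\le C,\qquad C^{-1}\le P\le C,\qquad 1\le|x|\,|Dv|\le C.$$

*Proof.* The first bound follows from Lemma 1. For the others, consider the linearization of (3),
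$$Lw=w_t-P^{-2}\big(A^{ij}w_{ij}+A^{ij}_{p_k}v_{ij}\,w_k\big),$$
where $A$ and its derivatives are evaluated at $Dv$. Equation (3) contains neither $x$ nor $t$ explicitly, so differentiating it gives
$$Lv_t=0,\qquad Lv_k=0\quad(1\le k\le N).\tag{8}$$
The maximum principle for $\pm v_t=\mp1/P$ gives the second bound.

Euler's identity $p_kA_{p_k}=-2A$ shows that also
$$Lv=v_t-P^{-2}(P-2P)=0.$$
Now apply the chain rule to the $0$-homogeneous function $G=e^vF(Dv)$. The terms containing $Lv$, $Lv_k$ or $A^{ij}v_j$ vanish. What remains is
$$LG=-P^{-2}e^vF_{p_kp_l}A^{ij}v_{ki}v_{lj}=-G\,\frac{\operatorname{tr}(S^2)}{(\operatorname{tr}S)^2},\qquad S=A^{1/2}\,D^2v\,A^{1/2}.$$
The symmetric matrix $S$ has rank at most $n$, so $(\operatorname{tr}S)^2\le n\operatorname{tr}(S^2)$. Hence $L(e^{t/n}G)\le0$, and
$$e^{t/n}G=e^f\,|x|\,F(Dv)/\rho_{\mathcal W}$$
is bounded above. This bounds $|x||Dv|$ above. The lower bound follows from $x\cdot Dv=1$. ∎

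## 4. Regularity and long-time existence

We have no bound yet for the first-order coefficient of $L$, since it contains $D^2v$. However, this coefficient is linear in the gradient of $Y=(Dv,v_t)$, and $Y$ solves $LY=0$. The next lemma shows that this structure suffices for a Hölder estimate.

**Lemma 3.** *Let $R\le1$, and let $Y:\overline{Q_R}\to\mathbb R^m$ be smooth, with*
$$Y_t=a^{ij}Y_{ij}+b^kY_k,\qquad |Y|\le\Lambda,\qquad \Lambda^{-1}I\le a\le\Lambda I,\qquad |b|\le\Lambda(1+|DY|).$$
*Then $\operatorname{osc}_{Q_r}Y\le C(r/R)^\beta$ for $r\le R$, where $C$ and $\beta\in(0,1)$ depend only on $N,m,\Lambda$.*

*Proof.* Let $\omega(r)=\max_\sigma\operatorname{osc}_{Q_r}Y^\sigma$ be the largest oscillation of a component of $Y$. With $\varepsilon=1/(8\Lambda\sqrt m)$, we have
$$\operatorname{osc}_{Q_r}\big(\varepsilon|Y|^2\big)\le\omega(r)/4.\tag{9}$$
Consider the $2m$ functions $w=\pm Y^\sigma+\varepsilon|Y|^2$. With $\kappa=\Lambda^4/(8\varepsilon)$, Young's inequality gives
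$$\begin{aligned}
w_t-a^{ij}w_{ij}&=b^kw_k-2\varepsilon a^{ij}\,Y_i\cdot Y_j\\
&\le\Lambda|Dw|+\Lambda|DY||Dw|-\tfrac{2\varepsilon}{\Lambda}|DY|^2\\
&\le\Lambda|Dw|+\kappa a^{ij}w_iw_j .
\end{aligned}$$
So each $z=e^{\kappa w}$ satisfies $z_t-a^{ij}z_{ij}\le\Lambda|Dz|$.

Let $\Omega(r)$ be the sum of the oscillations over $Q_r$ of these $2m$ functions $z$. By (9) and the boundedness of the functions $w$,
$$c\,\omega(r)\le\Omega(r)\le C\omega(r).$$
Here and in the rest of this proof, the constants are positive and depend only on $N,m,\Lambda$.

Let $4r\le R$, and choose $\sigma$ with $\operatorname{osc}_{Q_{4r}}Y^\sigma=\omega(4r)$. For one choice of sign, $\pm Y^\sigma$ is at most the midpoint of its range over $Q_{4r}$ on at least half of $Q_r^-$. On that set, (9) shows that the corresponding $w$ and $z$ satisfy
$$w\le\sup_{Q_{4r}}w-\tfrac14\omega(4r),\qquad z\le\sup_{Q_{4r}}z-c\,\omega(4r).$$
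By (B), the oscillation of this $z$ drops by at least $\eta c\,\omega(4r)$ on passing from $Q_{4r}$ to $Q_r$. The other oscillations do not increase. Hence
$$\Omega(r)\le(1-c')\,\Omega(4r),$$
and iteration proves the lemma. ∎

Below, *bounded* means bounded on $K\times[0,T)$ for every compact $K\subset\mathbb R^N_*$. On a fixed initial time interval, all derivatives of $v$ are bounded by smoothness. At later times we apply interior estimates on cylinders of a fixed size.

**Lemma 4.** *All space-time derivatives of $f$ are bounded, and $T=\infty$.*

*Proof.* The operator $L$ is degenerate in one direction, but homogeneity removes the degeneracy. The operator
$$E=x^ix^j\partial_i\partial_j+2x^k\partial_k$$
multiplies $d$-homogeneous functions by $d(d+1)$. The components of $Y=(Dv,v_t)$ have degree $-1$ or $0$, so $EY=0$. Thus (8) gives $(L-E)Y=0$, that is,
$$Y_t=a^{ij}Y_{ij}+b^kY_k,\qquad a=v_t^2A(Dv)+x\otimes x,\qquad b^k=v_t^2A^{ij}_{p_k}(Dv)\,v_{ij}+2x^k.\tag{10}$$

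For $x\in K$, Lemma 2 confines $(x,Dv,v_t)$ to a compact subset of $\{(x,p,q):x\cdot p=1,\ q<0\}$. So $Y$ is bounded, $a$ is uniformly elliptic by (5), and $|b|\le C(1+|DY|)$. By Lemma 3, $Y$ is bounded in $\mathcal C^\beta$, and hence so is $a$. By homogeneity, one exponent $\beta$ works for all $K$.

By (2) and (3), $a^{ij}v_{ij}=-v_t-1$. The bounded function $v+t/n$ therefore satisfies
$$(\partial_t-a^{ij}\partial_i\partial_j)(v+t/n)=2v_t+1+1/n.$$
The right side is bounded in $\mathcal C^\beta$. By (D), so is $D^2v$, and hence so is $b$.

If $a$ and $b$ are bounded in $\mathcal C^\ell$, then (D) applied to (10) bounds $Y$ in $\mathcal C^{\ell+2}$. The formulas in (10) then bound $a$ and $b$ in $\mathcal C^{\ell+1}$. By induction, all derivatives of $Y$, and therefore of $f$, are bounded.

If $T<\infty$, then $v$ extends smoothly to $t=T$, with $P\ge C^{-1}$. By (A) it continues past $T$, which is a contradiction. ∎

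By Section 2, the flow of $V$ now gives a solution $X$ of (1) on $[0,\infty)$. It is star-shaped and has $H_F=F(Dv)P>0$.

This solution is unique. Suppose another smooth solution agrees with $X$ up to a time $t_0\ge0$. It remains star-shaped with $H_F>0$ slightly beyond $t_0$, since these conditions are open. By Lemma 1 it has the same function $v$ there. It therefore solves the same ordinary differential equation as $X$, and equals $X$ there. By continuity, the two solutions agree for all times at which both are defined.

## 5. Convergence

**The radial functions.** Take $\bar v=v^*$ in (6), and add $Ef=0$ to the right side:
$$f_t=\Big(\frac{A^{ij}(Dv)}{nP}+x^ix^j\Big)f_{ij}+\Big(\frac{c^k}{nP}+2x^k\Big)f_k.\tag{11}$$
By (5) and Lemmas 2 and 4, this linear equation is uniformly parabolic on $\{\frac12<|x|<2\}\times[0,\infty)$, and its coefficients are bounded with all their derivatives.

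Let $f^+(t)=\max f(\cdot,t)$ and $f^-(t)=\min f(\cdot,t)$. By Lemma 1, $f-f^-(s)$ is a nonnegative solution of (11) for $t\ge s$. So (C) gives $\gamma\in(0,1)$, independent of $s$, such that
$$f^-(s+2)-f^-(s)\ge\gamma\,\big(f^+(s+1)-f^-(s)\big).$$
Since $f^+$ is nonincreasing, it follows that
$$(f^+-f^-)(s+2)\le(1-\gamma)\big(f^+(s+1)-f^-(s)\big)\le(1-\gamma)(f^+-f^-)(s).$$
The nested intervals $[f^-(t),f^+(t)]$ therefore shrink to a point $f_\infty$, and $|f-f_\infty|\le Ce^{-\delta t}$ for some $\delta>0$.

The function $f-f_\infty$ also solves (11). By (D), all its space-time derivatives are $O(e^{-\delta t})$. With $\alpha=e^{-f_\infty}$, equation (7) gives
$$\|e^{-t/n}\rho_t-\alpha\rho_{\mathcal W}\|_{C^k(\mathbb S^n)}\le C_ke^{-\delta t}.$$

**The parametrizations.** The map $\tilde X=e^{-t/n}X$ stays in a compact subset of $\mathbb R^N_*$ and satisfies
$$\partial_t\tilde X=Z(\tilde X,t),\qquad Z=V-x/n=V-V^*.$$
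By (4) and the decay of $(Df,f_t)$, the field $Z$ and all its derivatives are $O(e^{-\delta t})$ on compact sets. Differentiate the equation for $\tilde X$ along $M$. Gronwall's inequality, with induction on the order, bounds $\tilde X$ in every $C^k(M)$. Hence $\|\partial_t\tilde X\|_{C^k}\le C_ke^{-\delta t}$, and $\tilde X$ converges at this rate to a smooth map $X_\infty$ with image $\alpha\mathcal W$.

Being $1$-homogeneous, $Z(\cdot,t)$ is globally Lipschitz with constant $Ce^{-\delta t}$. Gronwall's inequality therefore also gives $|X_\infty(y)-X_\infty(y')|\ge c\,|X_0(y)-X_0(y')|$ with $c>0$. So $X_\infty$ is an embedding.

**The value of $\alpha$.** In positively oriented local coordinates $y$ on $M$,
$$F(\nu)\,d\mu=J\,dy,\qquad J=\det(\nu_F,\partial_1X,\dots,\partial_nX).$$
The vector $\partial_t\nu_F=D^2F(\nu)\partial_t\nu$ is tangent to $M_t$, so it contributes nothing to $\partial_tJ$. By (1), $\partial_t\partial_iX$ equals $H_F^{-1}\partial_i\nu_F$ plus a multiple of $\nu_F$. Hence
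$$\partial_tJ=H_F^{-1}(\operatorname{tr}d\nu_F)\,J=J.$$
Thus $|e^{-t/n}M_t|_F=|M_0|_F$ for all $t$. Letting $t\to\infty$ gives $\alpha^n|\mathcal W|_F=|M_0|_F$. This completes the proof of the Theorem. ∎
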